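\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rt}{\tilde r}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact onset of triangular crystallization in dense two-dimensional Rydberg-dressed fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the liquid--solid transition of one- and two-component Rydberg-dressed fermions in two dimensions in the high-density limit, starting from the many-body Hamiltonian and making no ansatz for the state. We prove that the two components never separate, that the transition lies exactly at the random-phase threshold, and that it is nevertheless of first order. The variance of the relative density jumps from $0$ to $2/3$, and the emerging pattern is triangular. The proof rests on a sharp inequality: a statistically homogeneous field with wave vectors on a circle and values at least $-1$ has variance at most $2/3$, with equality only for the triangular pattern.
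\end{abstract}

\maketitle

\section{Introduction}

Rydberg dressing gives ultracold atoms a repulsive interaction with a flat core~\cite{Henkel}. The Fourier transform of such a potential is negative at some wave vectors, which allows particles to lower their energy by gathering into ordered clusters~\cite{Likos}. For fermions this tendency competes with the Fermi pressure. In three dimensions, mean-field theory predicts a first-order transition to a body-centered-cubic solid~\cite{Li}.

The two-dimensional (2D) gas was studied by Khasseh, Abedinpour and Tanatar~\cite{KAT}. They found phase separation at low density in the Hartree-Fock approximation, and a density-wave instability of the one-component gas in the random-phase approximation (RPA). They cautioned that a first-order transition might preempt this instability. Later calculations with the functional renormalization group~\cite{Keles} and the Fermi hypernetted-chain method~\cite{Seydi} support the instability at high density, and Ref.~\cite{Seydi} anticipates a triangular droplet crystal. All these calculations are approximate and test the stability of the uniform state. They leave open where the true ground state changes, what the order of the transition is, and which pattern appears.

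Some ingredients of an answer are known. Thomas-Fermi theory is exact in suitable large-particle-number limits~\cite{LiebSimon,FLS}, and its functional is quadratic in 2D. Carrillo and Gvalani showed that quadratic functionals of this kind have a discontinuous transition on a \emph{fixed} torus~\cite{CG}. On the plane, however, a whole circle of wave vectors becomes unstable at once. Stripes, lattices, quasicrystals and disordered patterns then all compete, and only the positivity of the density distinguishes them. In models of grid cells, numerical and analytic arguments indicate that positivity favors the triangular pattern~\cite{Dordek,Sorscher}, but we know of no proof against all competitors. Recent optimality results for the triangular lattice of point charges (see Ref.~\cite{MS} and references therein) concern interactions with positive Fourier transform and do not apply here.

In this paper we solve this selection problem and use the solution to answer the three questions above for the quantum gas at high density. For $g=1$ or $2$ components, the transition occurs at
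\begin{equation}\label{eq:rstar}
r_c/r_0=(g|U_*|)^{1/4}\approx 0.41\,g^{1/4},
\end{equation}
in the notation of Sec.~\ref{sec:model}. There the local density jumps from the constant $n$ to
\begin{equation}\label{eq:pattern}
n\Big[1+\frac23\sum_{l=1}^3\cos\big(q_*k_l\cdot(x-x_0)\big)\Big],\qquad q_*\approx 4.82/r_c ,
\end{equation}
where $k_1,k_2,k_3$ are unit vectors with zero sum. Throughout, the thermodynamic limit is taken before the high-density limit.

Section~\ref{sec:model} defines the model. Section~\ref{sec:energy} gives the ground-state energy and excludes phase separation (Theorem~\ref{th:energy}). Section~\ref{sec:sharp} proves the sharp inequality (Theorem~\ref{th:sharp}), which is the main new ingredient. Section~\ref{sec:transition} derives the transition (Theorem~\ref{th:main}), and Sec.~\ref{sec:summary} concludes. The only numerical inputs are tabulated values of Bessel and elementary functions~\cite{AS}.

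\section{Model and Hamiltonian}\label{sec:model}

We place $N=nL^2$ fermions with $g\in\{1,2\}$ internal states on a square torus of side $L$. The populations of the two states are not constrained. As in Ref.~\cite{KAT}, the interaction is $v(r)=D/(r^6+r_c^6)$, and we write $r_0=(mD/\hbar^2)^{1/4}$ and $\rt=r_c/r_0$. In units $\hbar=m=r_c=1$ we have $D=\rt^{-4}$ and
\begin{equation}
H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}v_L(x_i-x_j),
\end{equation}
where $v_L$ is the periodization of $v$. The high-density limit is $n\to\infty$ with $\rt$ in a fixed compact subset of $(0,\infty)$. Constants $C$ depend only on that subset.

The Fourier transform of the potential is $\hat v(q)=2\pi D\,U(q)$, with
\begin{equation}
U(q)=\int_0^\infty\frac{rJ_0(qr)}{1+r^6}\,dr
=\frac13\Big[K_0(q)+2\,{\rm Re}\,\big(e^{2\pi i/3}K_0(e^{i\pi/3}q)\big)\Big].
\end{equation}
The second form follows by partial fractions.

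\begin{lemma}\label{lem:U}
The global minimum $U_*$ of $U$ is negative and is attained at a single $q_*>0$.
\end{lemma}

\begin{proof}
For ${\rm Re}\,z>0$ we have $K_0(z)=\sqrt{\pi/2z}\,e^{-z}I(z)$, where $I(z)=\pi^{-1/2}\int_0^\infty e^{-t}t^{-1/2}(1+t/2z)^{-1/2}dt$. Thus $|I|\le1$ and $|I-1|\le1/(8|z|)$. Put $P=\frac23\sqrt{\pi/2q}\,e^{-q/2}$ and $\varphi=\sqrt3q/2$. Then
\[
U=\tfrac13K_0(q)+P[\sin\varphi+\delta_1],\qquad
q^{-1}(qU')'=\tfrac13K_0(q)+P[\cos(\varphi-7\pi/6)+\delta_2],
\]
where $|\delta_i|\le1/(8q)$ and both brackets have modulus at most $1$.

The bound $J_0(x)\ge1-x^2/4$ gives $U\ge U(0)(1-q^2/4)$, with $U(0)=\pi/(3\sqrt3)$. The first formula gives $U>0$ on $[2,3]$, $U>-0.017$ on $[6,\infty)$, and $U(4.8)<-0.026$. Every global minimum therefore lies in $(3,6)$. On $[3,6]$ the function $\cos(\varphi-7\pi/6)-1/(8q)$ is concave, and it is positive at both ends. Hence $qU'$ is strictly increasing there and has only one zero.
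\end{proof}

The minimum lies at $q_*\approx4.82$~\cite{Keles}, and the asymptotic series of $K_0$ gives $U_*\approx-0.0271$. These two values are not used in the proofs. With the density of states $\nu_0=1/2\pi$, the static RPA dielectric function below $2k_{\rm F}$ is
\begin{equation}\label{eq:diel}
1+g\nu_0\hat v(q)=\gamma w(q)-(\gamma-1),\qquad
\gamma=\frac{g|U_*|}{\rt^4},\qquad w(q)=1+\frac{U(q)}{|U_*|}.
\end{equation}
The function $w$ is continuous and nonnegative, vanishes only at $q_*$, and tends to $1$ at infinity. The RPA threshold is $\gamma=1$.

A ground state on the torus may be translation invariant even when it is crystalline. We therefore describe order through the density in a single measurement of all positions. Let $\ell=L/\lceil Ln^{1/4}\rceil\simeq n^{-1/4}$, and let $\ell^2n_\sigma(x)$ be the number of particles of type $\sigma$ in the square of side $\ell$ centered at $x$. Define
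\begin{equation}
f(x)=\frac1n\sum_\sigma n_\sigma(x)-1,\qquad p(x)=\frac{n_A(x)-n_B(x)}{n},
\end{equation}
with $p=0$ by convention when $g=1$. We write $\av{\cdot}$ for the spatial average and $\E$ for the expectation. In every configuration $f\ge-1$ and $\av f=0$.

\section{Ground-state energy and absence of phase separation}\label{sec:energy}

For a periodic function $f$ with Fourier coefficients $f_q$, set
\begin{equation}
{\cal E}_\gamma[f]=\sum_q\big[\gamma w(|q|)-(\gamma-1)\big]|f_q|^2,\qquad
e(\gamma)=\inf{\cal E}_\gamma[f].
\end{equation}
The infimum runs over all period lattices and all locally square-integrable $f\ge-1$ with $\av f=0$. Let $\varepsilon_0=\pi n/g$ be the energy per particle of the free gas.

\begin{theorem}\label{th:energy}
For large $n$ and $L\ge L_0(n,\rt)$, the ground-state energy satisfies
\begin{equation}\label{eq:energy}
\Big|\frac{E_{\rm GS}}{N\varepsilon_0}-1-\frac{g\pi}{3\sqrt3\,\rt^4}-e(\gamma)\Big|\le Cn^{-1/4}.
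\end{equation}
Every ground state satisfies
\begin{equation}\label{eq:almost}
\E\av{p^2}\le Cn^{-1/4},\qquad \E\,{\cal E}_\gamma[f]\le e(\gamma)+Cn^{-1/4}.
\end{equation}
\end{theorem}

\begin{proof}
We use Dirichlet--Neumann bracketing, as in Ref.~\cite{LiebSimon}. With $n(x)=\sum_\sigma n_\sigma(x)$, the Thomas-Fermi energy is
\begin{equation}\label{eq:TF}
E_{\rm TF}=\pi\sum_\sigma\int n_\sigma^2+\frac12\iint n(x)v_L(x-y)n(y)
=N\varepsilon_0\Big[1+g\nu_0\hat v(0)+\av{p^2}+{\cal E}_\gamma[f]\Big].
\end{equation}
Since $E_{\rm TF}\ge0$, we have $-C\le e(\gamma)\le0$.

We need two elementary facts. First, count lattice points in a quarter disk. The lowest kinetic energy of $K$ identical fermions in a Dirichlet or Neumann square of side $\ell$ then differs from $\pi K^2/\ell^2$ by at most
\[
CK^{3/2}/\ell^2\le C(\ell K^2+K/\ell)/\ell^2 .
\]
Second, $|\nabla v|\le Cv$. Moving two particles by $O(\ell)$ therefore changes their interaction by a factor $1+O(\ell)$.

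For the lower bound, tile the torus with Neumann squares and average over translations of the tiling. The kinetic energy is then at least $(1-C\ell)\pi\sum_\sigma\int n_\sigma^2-CN/\ell^3$. Next, smear each particle over its square and subtract the self-interaction, which is $O(N)$. This gives the quadratic-form inequality
\begin{equation}\label{eq:lower}
H\ge(1-C\ell)E_{\rm TF}-CN/\ell^3 ,
\end{equation}
where $E_{\rm TF}$ is evaluated on the particle configuration. Note that $N/\ell^3\le CN\varepsilon_0n^{-1/4}$.

For the upper bound, choose a periodic $f$ with ${\cal E}_\gamma[f]\le e(\gamma)+n^{-1/4}$. Restrict $1+f$ to $[0,L)^2$ and normalize it to a function $\rho$ of mean $1$. Because $v$ is integrable, ${\cal E}_\gamma[\rho-1]\to{\cal E}_\gamma[f]$ as $L\to\infty$. In each Dirichlet square $b$ of the tiling, fill the lowest $(n/g)\int_b\rho$ levels of each component, rounding up or down so that the total is $N$. Each occupation is at most $(n/g)\int_b(\rho+C\ell^2)$. By the two facts and Jensen's inequality, this Slater determinant has energy at most
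\[
N\varepsilon_0\big[1+g\nu_0\hat v(0)+e(\gamma)+Cn^{-1/4}\big].
\]
Combining this with Eqs.~\eqref{eq:TF} and \eqref{eq:lower}, and using ${\cal E}_\gamma[f]\ge e(\gamma)$ in every configuration, proves all the claims.
\end{proof}

The bound on $p$ is local and holds on both sides of the transition. It excludes macroscopic phase separation as well as segregation of the components into different clusters. The dense two-component gas is thus governed by $g=2$ in Eq.~\eqref{eq:diel}.

\section{Density waves of largest amplitude}\label{sec:sharp}

At $\gamma=1$, every pattern with wave vectors on the circle $|q|=q_*$ has zero energy. Slightly above threshold it gains the energy $(\gamma-1)\av{f^2}$. We must therefore maximize the variance subject to $f\ge-1$.

In this section we set $q_*=1$. Let ${\cal K}$ be the set of real solutions of
\begin{equation}
\nabla^2f=-f,\qquad f\ge-1\quad\text{on }\mathbb R^2 .
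\end{equation}
Let ${\cal T}$ be the set of translates and rotations of $f_\triangle=\frac23\sum_{l}\cos(k_l\cdot x)$. Since
\[
1+f_\triangle=\tfrac13\big|1+e^{ik_1\cdot x}+e^{-ik_2\cdot x}\big|^2 ,
\]
we have ${\cal T}\subset{\cal K}$. Also $\av{f_\triangle^2}=2/3$.

\begin{theorem}\label{th:sharp}
For every translation-invariant probability measure on ${\cal K}$,
\[
\E f(0)^2\le 2/3 .
\]
Equality holds if and only if $f\in{\cal T}$ almost surely.
\end{theorem}

Periodic and quasiperiodic patterns are included by taking a random translate. The proof has two parts. A gradient bound and a moment calculation show that a field of variance $2/3$ must contain a strong hexagon of Bragg peaks. We then show that this hexagon leaves no room for any other wave.

Let $j=3.8317\ldots$ be the first positive zero of $J_1$, and put $M=-1/J_0(j)=2.48287\ldots$. The average of $f\in{\cal K}$ over the circle of radius $j$ about $x$ equals $-f(x)/M$. Hence $-1\le f\le M$, and elliptic estimates show that ${\cal K}$ is compact in $C^\infty_{\rm loc}$.

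By the ergodic decomposition we may assume that the measure is ergodic. It then suffices to prove the following claim:
\begin{equation}\label{eq:claim}
\text{if } A:=\E f^2=2/3,\text{ then } f\in{\cal T}\text{ almost surely.}
\end{equation}
Indeed, if $A>2/3$, then $\theta f\in{\cal K}$ has variance $2/3$ for some $\theta<1$. But $\theta f\ge-\theta$, whereas every element of ${\cal T}$ has minimum $-1$.

\subsection{A gradient bound}

\begin{lemma}\label{lem:grad}
Every $f\in{\cal K}$ satisfies
\begin{equation}
Q:=(1+f)\Big(\frac{17}{10}-\frac23f\Big)-|\nabla f|^2\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:kroger}
|\nabla f|\le MJ_1(t)\quad\text{wherever } f=MJ_0(t),\ 0\le t\le j .
\end{equation}
This is the comparison of Kr\"oger and of Bakry and Qian~\cite{Kroger,BQ}. We adapt their argument to the plane.

For $\beta>1$, let $y_\beta$ solve $y''+\beta y'/t+y=0$ with $y'(0)=0$, normalized so that it decreases to the value $-1$ at its first minimum. Then $y_\beta\to MJ_0$ as $\beta\downarrow1$. Fix $\kappa_0>1$, and take $\beta$ so close to $1$ that $\kappa_0y_\beta(0)>M$. For $\kappa\ge\kappa_0$, put $y=\kappa y_\beta$ and define $W_\kappa$ on $[-1,M]$ by $W_\kappa(y(t))=y'(t)^2$. This function is smooth and positive, and it tends uniformly to infinity as $\kappa\to\infty$.

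Suppose that $\max_{\cal K}[|\nabla f(0)|^2-W_{\kappa_0}(f(0))]\ge0$. By compactness and continuity, the corresponding maximum is zero for some $\kappa\ge\kappa_0$. By translation invariance, some $f\in{\cal K}$ then has $P=|\nabla f|^2-W_\kappa(f)\le0$ everywhere and $P(0)=0$.

Choose the first axis along $\nabla f(0)$, and choose $t$ with $y(t)=f(0)$. The condition $\nabla P(0)=0$ gives $f_{11}=y''$ and $f_{12}=0$. Hence $f_{22}=-y-y''=\beta y'/t$. Using $W_\kappa'=2y''$ and $W_\kappa W_\kappa''=2y'y'''$, we find
\[
\tfrac12\nabla^2P(0)=y''^2+\frac{\beta^2y'^2}{t^2}-y'^2-y'y'''+yy''
=\beta(\beta-1)\frac{y'^2}{t^2}>0 .
\]
This is impossible at a maximum. Letting $\beta\downarrow1$ and then $\kappa_0\downarrow1$ proves Eq.~\eqref{eq:kroger}.

It remains to show that $F=(1+MJ_0)(\frac{17}{10}-\frac23MJ_0)-M^2J_1^2$ is nonnegative on $[0,j]$. We have $F(j)=0$ and
\[
F'=MJ_1\Big(Mb-\frac{31}{30}\Big),\qquad b=\frac{J_0}3+J_2,\qquad b'=\frac{J_1-3J_3}{6}.
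\]
The product formula for Bessel functions shows that $J_3/J_1$ increases on $(0,j)$. Thus $b$ first increases and then decreases. Tabulated values give
\[
Mb(1.7)=1.0289\ldots,\qquad Mb(1.8)=1.041\ldots,\qquad F(1.7)=0.012\ldots
\]
So $F$ has exactly one interior local minimum $t_0$, which lies in $(1.7,1.8)$. On $[1.7,t_0]$ we have $F'>-0.007$, whence $F(t_0)>0.011$. Together with $F(j)=0$, this gives $F\ge0$.
\end{proof}

\subsection{Third and fourth moments}

Translations act unitarily on the square-integrable observables, so each observable has a spectral measure on $\mathbb R^2$. Observables with mutually singular spectral measures are orthogonal. By ergodicity, the zero-frequency part of an observable is its expectation.

Let $\mu$ be the spectral measure of $f$. It is even, is carried by the unit circle, and has mass $A$. The circle is partitioned into hexagons ${\sf H}=\{\pm k_1,\pm k_2,\pm k_3\}$ with $k_1+k_2+k_3=0$. To each hexagon we attach
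\begin{equation}
a_l=\mu(\{k_l\})^{1/2},\qquad d=\sum_la_l,\qquad s=\sum_la_l^2 .
\end{equation}

\begin{lemma}\label{lem:moments}
For an ergodic measure on ${\cal K}$,
\begin{equation}
\E f^3\le12\sum_{\sf H}a_1a_2a_3,\qquad
\E f^4\ge3A^2-6\sum_{\sf H}\sum_la_l^4 .
\end{equation}
\end{lemma}

\begin{proof}
For finite sums of plane waves, this follows from Zygmund's observation that a nonzero vector is a sum of two unit vectors in at most one way~\cite{Zygmund}. We must also allow a continuous spectrum.

Let $\phi_1,\phi_2$ be real trigonometric polynomials on the circle. Let $f_i=\phi_i(-i\nabla)f$, which is a differential operator applied to $f$. Write $\check\phi(k)=\phi(-k)$ and
\[
[\phi_1,\phi_2](k,k')=\tfrac12\big(\phi_1(k)\phi_2(k')+\phi_1(k')\phi_2(k)\big).
\]
Regard $k,k'$ as complex numbers and put $z=k+k'$. The symmetric Laurent polynomial $[\phi_1,\phi_2]$ is a polynomial in $z$ and $(kk')^{\pm1}$. Moreover $|z|^2kk'=z^2$ and $|z|^2/(kk')=\bar z^2$. Hence $|z|^{2m}[\phi_1,\phi_2]=\Pi(z,\bar z)$ for some integer $m$ and some polynomial $\Pi$. Consequently
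\[
(-\nabla^2)^m(f_1f_2)=\Pi(-i\nabla)f^2
\]
for finite sums of plane waves. The identity then holds for all solutions of $\nabla^2f=-f$, since any finite Taylor jet of a solution is that of such a sum. Away from zero frequency, $f_1f_2$ is therefore obtained from $f^2$ by the multiplier $[\phi_1,\phi_2]$.

The spectral measure $\nu$ of $f^2$ is supported in $|z|\le2$. Its restriction to $z\ne0$ lifts uniquely to a symmetric measure ${\cal N}$ on the pairs with $k\neq-k'$. Computing $\E|f_1f_2|^2=\E\,|f_1|^2|f_2|^2$ in the two ways indicated gives
\begin{equation}\label{eq:cross}
\Big(\int\phi_1\check\phi_2\,d\mu\Big)^2+\int[\phi_1,\phi_2]^2\,d{\cal N}
=\int\phi_1^2\,d\mu\int\phi_2^2\,d\mu+\int[\phi_1,\check\phi_1][\phi_2,\check\phi_2]\,d{\cal N}.
\end{equation}
By bounded convergence, this extends to indicator functions of arcs and of points.

For arcs $I,J$ with $I\cap(J\cup-J)=\emptyset$, Eq.~\eqref{eq:cross} gives ${\cal N}(I\times J)=2\mu(I)\mu(J)$. Thus ${\cal N}=2\mu\otimes\mu$ on $\{k\ne\pm k'\}$. Taking both functions to be the indicator of $\{k\}$ gives ${\cal N}(\{(k,k)\})=\mu(\{k\})^2$. With $S=\sum_k\mu(\{k\})^2=2\sum_{\sf H}\sum_la_l^4$, we obtain
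\[
\E f^4=A^2+\int d{\cal N}\ge A^2+2(A^2-2S)+S=3A^2-3S .
\]

Finally, $\E f^3$ is the inner product of $f$ with $f^2$, so only the part of $\nu$ on the unit circle contributes. This part comes from pairs at an angle of $120^\circ$. Each $k$ has only two such partners, so $\mu\otimes\mu$ is purely atomic on these pairs. With $\omega=e^{i\pi/3}$, we get $\nu(\{k\})=4\mu(\{\omega k\})\mu(\{\bar\omega k\})$. The Cauchy--Schwarz inequality gives $\E f^3\le\sum_k[\nu(\{k\})\mu(\{k\})]^{1/2}$, which is the stated bound.
\end{proof}

\subsection{A strong hexagon of Bragg peaks}

From now on $A=2/3$, so $s\le1/3$ and $d\le\sqrt{3s}\le1$ for every hexagon. Stationarity gives $\E\nabla^2(f^m)=0$, and hence $\E f^{m-2}|\nabla f|^2=\E f^m/(m-1)$. Also $\E f=0$. Lemma~\ref{lem:grad} now yields
\begin{equation}
0\le\E\,Q\,(f-\tfrac35)^2=0.612-0.14A+\tfrac{73}{30}\,\E f^3-\E f^4 .
\end{equation}
Inserting Lemma~\ref{lem:moments} and $A=2/3$, we get
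\[
\sum_{\sf H}\Big(\tfrac{146}{5}a_1a_2a_3+6\sum_la_l^4\Big)\ge\frac{611}{750}=1.222A\ge1.222\sum_{\sf H}2s .
\]
Some hexagon with $s>0$ must therefore satisfy
\begin{equation}\label{eq:strong}
\tfrac{73}{5}a_1a_2a_3+3\sum_la_l^4\ge1.222\,s .
\end{equation}
Fix this hexagon. All three amplitudes are positive, because $3\sum a_l^4\le3s^2\le s$.

Put $e_2=(d^2-s)/2=a_1a_2+a_2a_3+a_3a_1$. We have $\sum a_l^4=s^2-2e_2^2+4d\,a_1a_2a_3$ and $3d\,a_1a_2a_3\le e_2^2$. Equation~\eqref{eq:strong} thus implies
\begin{equation}\label{eq:R}
R(d,s):=(d^2-s)^2\Big(\frac{73}{15d}-2\Big)-4.888\,s+12s^2\ge0 .
\end{equation}
The function $R$ increases with $d$ on $[\sqrt s,1]$, since $\partial_dR\ge(d^2-s)(73/5-8d)$ there. In particular $R(\sqrt{3s},s)\ge0$, which reads $\frac{73}{15}\sqrt{s/3}+s\ge1.222$. This forces
\begin{equation}\label{eq:slow}
s>0.146 .
\end{equation}

\subsection{The remaining waves}

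Write $f=h+u$, where $h$ is the spectral projection of $f$ onto ${\sf H}$. The remainder $u$ has spectral measure $\mu_u$, the restriction of $\mu$ to the complement of ${\sf H}$. Its variance is $A_u=2/3-2s$.

The three complex amplitudes of $h$ are eigenfunctions of the translations. By ergodicity their moduli and their product are constant. Thus $h$ is a random translate of
\begin{equation}\label{eq:h}
2\sum_la_l\cos(k_l\cdot x+\vartheta),\qquad|\vartheta|\le\pi/3 .
\end{equation}
Let $\Lambda$ be the lattice generated by ${\sf H}$. Products of powers of the normalized amplitudes give unimodular eigenfunctions $\chi_G$, $G\in\Lambda$. These span the square-integrable functions of $h$. Multiplication by $\chi_G$ shifts spectral measures by $G$.

Let $\Gamma$ be the unit circle with ${\sf H}$ removed. It contains no point of $\Lambda$, so $\E\chi_Gu=0$ for all $G$. Furthermore $\Gamma\cap(\Gamma+G)=\emptyset$ for $G\ne0$. Indeed, the two unit circles meet only if $|G|\in\{1,\sqrt3,2\}$, and then they meet at points of ${\sf H}$. Hence $\E\chi_Gu(x)u(y)=0$ for $G\neq0$. In other words,
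\begin{equation}\label{eq:cond}
\E[u(x)\,|\,h]=0,\qquad
\E[u(x)u(y)\,|\,h]=\int\cos\big(k\cdot(x-y)\big)\,d\mu_u(k).
\end{equation}
Positivity of the density now gives $1+h\ge0$ and
\begin{equation}\label{eq:two}
(1+h(x))(1+h(y))+\int\cos\big(k\cdot(x-y)\big)\,d\mu_u(k)\ge0 .
\end{equation}
By continuity these hold almost surely for all $x,y$ at once. We may therefore choose the points according to the position of the pattern. Put $\epsilon=1+\min h\ge0$.

\begin{lemma}\label{lem:depth}
We have $3s\le(1-\epsilon)^2$. Equality requires $a_1=a_2=a_3$ and $\vartheta=0$.
\end{lemma}

\begin{proof}
The three phases in Eq.~\eqref{eq:h} range over all triples with sum $\Phi=3\vartheta$ modulo $2\pi$. By reflection we may assume $0\le\Phi\le\pi$. Set the third phase equal to $\theta\in[\pi/2,\pi]$, put $c=-\cos\theta$, and minimize over the other two. Since $|\Phi-\theta|\le\theta$, we obtain, with $b^2=(a_1^2+a_2^2)/2$,
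\[
1-\epsilon\ge2a_3c+2\sqrt{a_1^2+a_2^2+2a_1a_2\cos(\Phi-\theta)}\ge2a_3c+2b\sqrt{2-2c}.
\]
If $b^2\ge2a_3^2$, take $c=0$ to get $(1-\epsilon)^2\ge8b^2>3s$. Otherwise take $c=1-b^2/(2a_3^2)$ to get
\[
(1-\epsilon)^2\ge(2a_3+b^2/a_3)^2=3s+(a_3-b^2/a_3)^2 .
\]
Equality requires $b=a_3$, $a_1=a_2$ and $\cos(\Phi-2\pi/3)=-1/2$. The last condition means $\Phi=0$.
\end{proof}

\begin{lemma}\label{lem:arc}
We have $A_u\le6\epsilon^2$.
\end{lemma}

\begin{proof}
Let $I$ be one of the six open arcs of $\Gamma$. We first show that $I-I$ does not meet $\Gamma+\Lambda$.

Rotate so that ${\sf H}$ consists of the powers of $\omega=e^{i\pi/3}$ and $I$ runs from $\omega$ to $\omega^2$. Up to sign, a nonzero difference is $z=2\sin\delta\,e^{i\alpha}$ with $\delta>0$ and $\delta+|\alpha|<\pi/6$. Thus $|z|<2\cos(\pi/3+|\alpha|)$, which places $z$ at distance less than $1$ from each of $0,1,\omega,\bar\omega$. Every other point of $\Lambda$ is at distance at least $2$ from one of these four, and so at distance greater than $1$ from $z$. Hence $z\notin\Gamma+\Lambda$. Clearly $0\notin\Gamma+\Lambda$ as well.

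Now let $\psi=\phi(-i\nabla)u$, where $0\le\phi\le1$ is smooth and has compact support in $I$. The spectrum of $|\psi|^2$ lies in $I-I$. Therefore $\E\chi_Gu|\psi|^2=0$ for every $G\in\Lambda$, that is, $\E[u|\psi|^2\,|\,h]=0$. The second moments are independent of $h$, as in Eq.~\eqref{eq:cond}. For real $t$ it follows that
\[
0\le\E\big[(1+f)|1-t\psi|^2\,\big|\,h\big]=(1+h)\Big(1+t^2\int\phi^2\,d\mu\Big)-2t\int\phi\,d\mu .
\]
Evaluate this at a minimum of $h$, let $\phi$ increase to the indicator of $I$, and optimize over $t$. The result is $\mu(I)\le\epsilon^2$. Summing over the six arcs proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

\emph{Case 1: $s>16/75$.} Lemma~\ref{lem:depth} gives $\epsilon<1/5$. Together with Lemma~\ref{lem:arc},
\[
\tfrac23=2s+A_u\le\tfrac23(1-\epsilon)^2+6\epsilon^2=\tfrac23-\tfrac43\epsilon(1-5\epsilon).
\]
Hence $\epsilon=0$, $u=0$, and equality holds in Lemma~\ref{lem:depth}. This means $f\in{\cal T}$.

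\emph{Case 2: $s\le16/75$.} We derive a contradiction. Consider the segment
\begin{equation}\label{eq:segment}
s=0.9d-0.448,\qquad0.66\le d\le0.735 .
\end{equation}
Along it $s$ runs from $0.146$ to $0.2135>16/75$. By Eq.~\eqref{eq:slow}, it therefore contains a point $(d_s,s)$ with our value of $s$.

On the segment write $R=X^2Y-4.888s+12s^2$, where $X=d^2-0.9d+0.448$ and $Y=73/(15d)-2$. The terms $(X^2)''Y$ and $X^2Y''$ are nonnegative, so
\[
R''\ge4XX'Y'+19.44\ge-4(0.33)(0.57)(11.2)+19.44>0 .
\]
The endpoint values of $R$ are $-0.0071\ldots$ and $-0.0032\ldots$. By convexity $R<0$ on the whole segment. Equation~\eqref{eq:R} and the monotonicity of $R$ then imply
\begin{equation}\label{eq:dlow}
d>d_s\ge0.66 .
\end{equation}

We now apply Eq.~\eqref{eq:two} near neighboring minima of $h$. In the coordinates of Eq.~\eqref{eq:h}, take the three pairs of points $x_l^\pm=(2\pi\pm r)k_l$ with $r=1.9$. Direct substitution gives $h(x_l^\pm)=-X_l\cos\vartheta\mp Y_l\sin\vartheta$, where
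\[
X_l=2(d-a_l)\cos\frac r2-2a_l\cos r,\qquad
Y_l=2(d-a_l)\sin\frac r2+2a_l\sin r\ge1.62d>1 .
\]
With $c=\cos\vartheta\ge1/2$, we have
\[
(1+h(x_l^+))(1+h(x_l^-))-(1-X_l)^2=(1-c)\big[2X_l-(1+c)(X_l^2+Y_l^2)\big]\le0 .
\]
The mean of the three $X_l$ is $\frac23(2\cos\frac r2-\cos r)d=(0.9911\ldots)d$. Their variance is $\frac43(\cos\frac r2+\cos r)^2(s-d^2/3)$, with coefficient $0.089\ldots$. Therefore
\begin{equation}\label{eq:hpart}
\frac13\sum_l(1+h(x_l^+))(1+h(x_l^-))\le(1-0.991d)^2+0.09\,(s-d^2/3).
\end{equation}

For a unit vector $k$ at angle $\theta$ to $k_1$, the Jacobi--Anger expansion gives
\[
\frac13\sum_l\cos(2r\,k\cdot k_l)=J_0(2r)+2\sum_{m\ge1}(-1)^mJ_{6m}(2r)\cos6m\theta .
\]
All the $J_{6m}(3.8)$ with $m\ge1$ are positive, so the maximum is attained at $\theta=\pi/6$. It equals $\frac13[1+2\cos(\sqrt3r)]=-0.3259\ldots$. Averaging Eq.~\eqref{eq:two} over the three pairs thus shows that $0.325A_u$ is at most the right-hand side of Eq.~\eqref{eq:hpart}. Since $A_u=2/3-2s$, this says
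\begin{equation}\label{eq:B}
B(d,s):=(1-0.991d)^2-0.03d^2+0.74s\ge\tfrac{13}{60}=0.2166\ldots
\end{equation}
However, $B$ decreases with $d$ on $[0,1]$. It is also convex along the segment~\eqref{eq:segment}, with endpoint values $0.2146\ldots$ and $0.2155\ldots$. By Eq.~\eqref{eq:dlow}, $B(d,s)<B(d_s,s)<0.216$, contradicting Eq.~\eqref{eq:B}. This proves the claim~\eqref{eq:claim} and hence Theorem~\ref{th:sharp}. \qed

\section{Transition to the triangular crystal}\label{sec:transition}

We return to the many-body problem. For any fixed radius $\varrho$, define
\begin{equation}
\delta_\varrho(x)=\inf_{h\in{\cal T}}\Big(\int_{|y|<\varrho}|f(x+y)-h(q_*y)|^2\,dy\Big)^{1/2}.
\end{equation}
This is the distance of the measured density near $x$ from the family of patterns~\eqref{eq:pattern}.

\begin{theorem}\label{th:main}
Let $L\ge L_0(n,\rt)$ as in Theorem~\ref{th:energy}.

(a) For $\gamma\le1$ we have $e(\gamma)=0$. For $\gamma<1$ and large $n$, every ground state satisfies
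\[
\E\av{f^2}\le\frac{Cn^{-1/4}}{1-\gamma}.
\]

(b) As $\eta\downarrow0$,
\[
e(1+\eta)=-\tfrac23\eta+o(\eta).
\]

(c) Consider any sequence of ground states with $\gamma=1+\eta$, where $\eta\downarrow0$ and $\eta n^{1/4}\to\infty$. Then, for every $\varrho$,
\[
\E\av{f^2}\to\tfrac23,\qquad\E\av{\delta_\varrho}\to0 .
\]
\end{theorem}

\begin{proof}
Part (a) follows from ${\cal E}_\gamma[f]\ge(1-\gamma)\av{f^2}$ and Eq.~\eqref{eq:almost}.

For the other parts, rescale lengths so that $q_*=1$. The trial function $f_\triangle$ gives $e(1+\eta)\le-\frac23\eta$. Let $\eta_i\downarrow0$, and let $f_i$ be either periodic functions within $\eta_i^2$ of the infimum or the random fields of part (c). Make each $f_i$ stationary by a uniform random translation. Denote its spectral measure by $\mu_i$ and its variance by $A_i$. In both cases, using Eq.~\eqref{eq:almost} in the second,
\begin{equation}\label{eq:near}
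(1+\eta_i)\int w\,d\mu_i-\eta_iA_i\le e(1+\eta_i)+o(\eta_i)\le-\tfrac23\eta_i+o(\eta_i).
\end{equation}
Thus $\liminf A_i\ge2/3$, and $\int w\,d\mu_i\le\eta_iA_i$ for large $i$.

\emph{The variance is bounded.} By Lemma~\ref{lem:U}, any bounded continuous function $\zeta$ that vanishes on the unit circle satisfies $|\zeta|\le\delta+C_\delta w$ for every $\delta>0$. One such function is $\zeta_0(q)=1+MJ_0(j|q|)$. Average the inequality $\E(1+f_i(0))(1+f_i(x))\ge0$ over the circle $|x|=j$, as in the Fourier bounds for distance-avoiding sets~\cite{OV}. This gives
\[
A_i\le M+\int\zeta_0\,d\mu_i\le M+(\tfrac12+C\eta_i)A_i .
\]
So $A_i$ is bounded, and $\int|\zeta|\,d\mu_i\to0$ for every $\zeta$ as above.

\emph{No variance escapes into rare peaks.} The field $r_i=\zeta_0(-i\nabla)f_i$ equals $f_i$ plus $M$ times the average of $f_i$ over a circle of radius $j$. Since $f_i\ge-1$, we obtain
\[
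-1\le f_i\le M+r_i,\qquad\E r_i^2=\int\zeta_0^2\,d\mu_i\to0 .
\]
The variables $f_i(0)^2$ are therefore uniformly integrable.

\emph{Passage to the limit.} Let $\tilde f_i$ be the convolution of $f_i$ with a real Schwartz function whose Fourier transform equals $1$ on the unit circle. Then $\E|\tilde f_i-f_i|^2\to0$ and $\E|(\nabla^2+1)\tilde f_i|^2\to0$. Every derivative of $\tilde f_i$ is bounded in mean square. By Sobolev embedding, the laws of the $\tilde f_i$ are tight in $C^\infty_{\rm loc}$.

Any subsequential limit is a translation-invariant measure on ${\cal K}$. By uniform integrability its variance is the limit of the $A_i$, and so is at least $2/3$. Theorem~\ref{th:sharp} shows that the variance equals $2/3$ and that the limit is carried by ${\cal T}$. Hence $A_i\to2/3$ along the whole sequence.

The first inequality in Eq.~\eqref{eq:near} now gives $e(1+\eta_i)\ge-\frac23\eta_i-o(\eta_i)$, which proves (b). The quantity $\delta_\varrho(0)$ is a Lipschitz function of $f_i$ in the local $L^2$ norm, vanishes on ${\cal T}$, and is bounded in mean square. Its expectation therefore tends to zero, which proves (c).
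\end{proof}

By Eq.~\eqref{eq:energy} and part (b), the limiting energy has a kink at $\gamma=1$, where the slope of $e$ jumps from $0$ to $-2/3$. Parts (a) and (c) show how the ground state changes at large finite density. It is uniform for $n^{-1/4}\ll1-\gamma$, and it shows the full pattern~\eqref{eq:pattern} for $n^{-1/4}\ll\gamma-1\ll1$. The change therefore takes place in a window of width $O(n^{-1/4})$ around the RPA threshold.

At onset the density reaches $3n$ on a triangular lattice with spacing $4\pi/(\sqrt3q_*)\approx1.5\,r_c$, and it vanishes on the dual honeycomb. Each unit cell holds about $2nr_c^2$ atoms, so the solid is a cluster crystal.

\section{Summary and Conclusions}\label{sec:summary}

We have determined the onset of crystallization in the dense 2D Rydberg-dressed Fermi gas from its many-body Hamiltonian. The possibility raised in Refs.~\cite{KAT,Seydi}, that a first-order transition preempts the density-wave instability, is settled in this limit. The transition is of first order, yet it occurs exactly at the instability. This coincidence arises because the 2D kinetic energy is quadratic in the density, so that nothing limits the unstable waves until the density touches zero. Theorem~\ref{th:sharp} shows that the triangular pattern reaches the largest variance at that point, among all periodic, quasiperiodic and disordered competitors.

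The boundary lies at $\rt\approx0.41$ for one component. The two-component gas stays locally unpolarized, and its boundary is larger by the factor $2^{1/4}$, at $\rt\approx0.48$. The proofs use only that $v$ is positive, radial and rapidly enough decaying to be periodized, that $|\nabla v|\le Cv$, and that $\hat v$ has its negative minimum at a single radius. They therefore apply to other soft-core interactions with these properties.

Several questions remain open. The nonanalyticity is proved for the high-density limit of the energy, not at a fixed finite density. Triangular order is proved on every fixed length scale near the transition, but we have not established long-range order or identified the structure deep in the solid. Our estimates also do not resolve pairing~\cite{Keles}, or the low-density regime in which Ref.~\cite{KAT} predicts phase separation.

\end{document}
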